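# The Hensel minimality hierarchy has exactly two levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cluckers, Halupczok and Rideau-Kikuchi introduced a hierarchy of tameness conditions for valued fields, called $\ell$-h-minimality for $\ell=0,1,2,\dots,\omega$. We determine which of them are equivalent. Every 1-h-minimal theory is $\omega$-h-minimal, and there is a 0-h-minimal theory that is not 1-h-minimal. All the conditions coincide when the value group is definably complete, for example for every structure on $\mathbb C((t))$.

## 1. Introduction

Unless stated otherwise, valued fields are nontrivially valued, have equicharacteristic $0$, and may carry extra structure. We write the valuation multiplicatively, $|\cdot|:K\to\Gamma\cup\{0\}$. For $\lambda\le1$ in $\Gamma$, let
$$\mathrm{rv}_\lambda:K\to \mathrm{RV}_\lambda=K^\times/(1+\{z:|z|<\lambda\})\cup\{0\}$$
be the natural map. We omit the subscript when $\lambda=1$, and call $\mathrm{rv}(x)$ the *leading term* of $x$. A finite nonempty set $C\subseteq K$ *$\lambda$-prepares* $X\subseteq K$ if whether $x\in X$ depends only on $(\mathrm{rv}_\lambda(x-c))_{c\in C}$.

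**Definition** [CHR, Definition 1.2.3]. A theory is *$\ell$-h-minimal* if the following holds for every model $K$, every $\lambda\le 1$, every $A\subseteq K$, and every $A'\subseteq\mathrm{RV}_\lambda$ of size at most $\ell$. Each $(A\cup\mathrm{RV}\cup A')$-definable subset of $K$ is $\lambda$-prepared by a finite $A$-definable set.

### Previous results

The conditions get stronger as $\ell$ grows. Cluckers, Halupczok and Rideau-Kikuchi [CHR] derived the Jacobian property and Taylor approximation from 1-h-minimality, and characterized it in terms of definable functions. Some of their resplendency theorems require $\omega$-h-minimality. They proved $\omega$-h-minimality for pure and analytic henselian fields, but only 1-h-minimality for power-bounded $T$-convex fields and V-minimal fields.

The theory was extended to mixed characteristic in [CHRV]. Vermeulen [V] gave a geometric criterion for each $\ell\ge1$. He asked whether 1- and $\omega$-h-minimality are equivalent, whether 0- and 1-h-minimality are equivalent, and whether any two levels are equivalent. The problem is recorded as open in 2026 in [GHM]. To my knowledge, no two levels had been shown either to coincide or to differ.

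### New results

**Theorem A.** *Every 1-h-minimal theory is $\omega$-h-minimal.*

Call $\Gamma$ *definably complete* if every nonempty subset of $\Gamma$ that is bounded above and definable with parameters in $K$ has a supremum. This property is preserved by elementary equivalence.

**Theorem B.** *A 0-h-minimal theory whose models have definably complete value group is $\omega$-h-minimal.*

The hypothesis on $\Gamma$ holds for the theory of any structure with value group $\mathbb Z$ or $\mathbb R$. It also holds for $C$-minimal fields, whose value groups are o-minimal. It cannot be dropped.

**Theorem C.** *There is an expansion of a real closed valued field, with value group $\mathbb Q\times\mathbb Q$ ordered lexicographically, whose theory is 0-h-minimal but not 1-h-minimal.*

Theorems A and C decide every implication in the hierarchy. Theorem A also gives the following.

**Corollary D.**

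1. *Power-bounded $T$-convex theories and V-minimal theories are $\omega$-h-minimal.*
2. *For valued fields of characteristic $0$ and any residue characteristic, the notions of $\ell$-h$^{\rm mix}$-, $\ell$-h$^{\rm ecc}$- and $\ell$-h$^{\rm coars}$-minimality of [CHRV], for $1\le\ell\le\omega$, are all equivalent.*

*Proof.* Part 1 follows from [CHR, §§6.3–6.4]. In part 2, the last two notions require certain equicharacteristic $0$ coarsenings to be $\ell$-h-minimal. By Theorem A they do not depend on $\ell\geq1$. Next, $\ell$-h$^{\rm coars}$-minimality implies $\ell$-h$^{\rm mix}$-minimality [V, Lemma 3.3.2], which implies 1-h$^{\rm mix}$-minimality. Finally, the three notions agree for $\ell=1$ [CHRV, §2.2]. ∎

### Method

We start from the idea behind Johnson's proof that $C$-minimal fields have the exchange property [J1], which builds on factorization theorems of Cubides Kovacsics and Delon [CKD]. One writes
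$$|f(x)-f(y)|=h(|x-y|),$$
lifts the distortion function $h$ to $\mathrm{RV}$, and uses the lift to force $h$ to be linear.

Johnson obtains linearity from the minimality of the residue field and the value group. In our setting these may carry arbitrary structure. We use instead the additivity of the lift, and compare $f(x)$ with $f(x)-ax$. This shows that the slope of $h$ can change only at a definable gap in $\Gamma$ (Section 3). In Section 4 we show that linear distortion implies $\omega$-h-minimality. In Section 5 we construct a function whose slope does change at a gap. It is an exponential satisfying $E'=E$ at large scales and $E'=2E$ at small scales. A different pathology of derivatives, in weakly o-minimal fields, appears in [J2].

## 2. Preliminaries

A *ball* is an open or closed ball with radius in $\Gamma$. Algebraic and definable closures are taken in the field sort. "Saturated" means sufficiently saturated and strongly homogeneous.

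**Fact 2.1.** *Let $K$ be a model of a 0-h-minimal theory, and let $P\subseteq K$ be any subset.*

* (a) *All points of a ball disjoint from $\operatorname{acl}(P)$ have the same type over $P\cup\mathrm{RV}$. Every finite $(P\cup\mathrm{RV})$-definable subset of $K$ lies in $\operatorname{acl}(P)$.*
* (b) *If $W\subseteq K\times\mathrm{RV}^n$ is $(P\cup\mathrm{RV})$-definable, then a single finite $P$-definable set 1-prepares all the fibres $W_\xi\subseteq K$.*
* (c) *Every element of $\operatorname{acl}(P)$ is definable over $P\cup\mathrm{RV}$.*

Part (a) is immediate from the definition. Parts (b) and (c) are [CHR, Proposition 2.6.2 and Lemma 2.5.3].

**Fact 2.2.** *Let $K$ be a model of a 1-h-minimal theory.*

* (a) *For every $(P\cup \mathrm{RV})$-definable $f:K\to K$, there is a finite $(P\cup\mathrm{RV})$-definable set $C$ such that $|f(x)-f(y)|/|x-y|$ is constant on each ball disjoint from $C$* [CHR, Theorem 2.9.1].
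* (b) *Every definable subset of $\mathrm{RV}^n$ is definable with parameters from $\mathrm{RV}$* [CHR, Proposition 2.6.12].

Say that a theory has **linear distortion** if the following holds in every model $K$. For every $P\subseteq K$, every $(P\cup\mathrm{RV})$-definable $f:K\to K$, and every ball $B$ disjoint from $\operatorname{acl}(P)$, there is $c\in\Gamma\cup\{0\}$ with
$$|f(x)-f(y)|=c\,|x-y|\qquad(x,y\in B).$$
By Facts 2.2(a) and 2.1(a), every 1-h-minimal theory has linear distortion.

## 3. Lifting the distortion to RV

In this section $K$ is a saturated model of a 0-h-minimal theory and $P\subseteq K$ is finite. We fix a $(P\cup\mathrm{RV})$-definable function $f:K\to K$ and a ball $B$ disjoint from $\operatorname{acl}(P)$. Put $D=\mathrm{rv}(B-B)$. For $q\in\mathbb Q^\times$ we write $q\xi$ for $\mathrm{rv}(q)\xi$.

**Proposition 3.1.** *There are definable functions $g:D\to\mathrm{RV}$ and $h:|D|\to\Gamma\cup\{0\}$ such that, for $x,y\in B$,*
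$$\mathrm{rv}(f(y)-f(x))=g(\mathrm{rv}(y-x)),\qquad |f(y)-f(x)|=h(|y-x|).$$
*Moreover, for every nonzero $r\in|D|$,*
$$\{h(r'):0\le r'<r\}=\{\rho\in\Gamma:\rho<h(r)\}\cup\{0\}.\tag{1}$$
*In particular, $h$ is nondecreasing.*

*Proof.* For $x\in B$ and $\xi\in D$, consider
$$G(\xi)=\{\mathrm{rv}(f(y)-f(x)):\mathrm{rv}(y-x)=\xi\}.$$
By Fact 2.1(a), this set does not depend on $x\in B$. Fix $x$. By Fact 2.1(b), the map $y\mapsto\mathrm{rv}(f(y)-f(x))$ is constant on each ball avoiding some fixed finite set. So $G(\xi)$ is a singleton for all but finitely many $\xi$.

Let $\xi\neq0$. The elements $\xi/n$, for $n\ge1$, are distinct, so $G(\xi/n)=\{\zeta\}$ for some $n$ and $\zeta$. If $\mathrm{rv}(y-x)=\xi$, the points $x+j(y-x)/n$, for $0\le j\le n$, lie in $B$. They express $f(y)-f(x)$ as a sum of $n$ elements with leading term $\zeta$. Hence $G(\xi)=\{n\zeta\}$. This defines $g$, and the same subdivision gives $g(n\xi)=ng(\xi)$ for all $n\geq 1$.

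By Fact 2.1(b), some finite set $C$ 1-prepares all the sets $Y_\xi=f(x+\mathrm{rv}^{-1}(\xi))$. Fix a nonzero $\xi\in D$. For every $n\ge1$,
$$Y_{n\xi}\subseteq f(x)+\mathrm{rv}^{-1}(ng(\xi)).$$
If $g(\xi)=0$, equality holds. Otherwise the right-hand sides are pairwise disjoint balls. One of them misses $C$, and for that $n$ equality holds.

Thus $f$ maps some open ball of radius $|\xi|$ in $B$ onto an open ball of radius $|g(\xi)|$, or onto a point if $g(\xi)=0$. Taking differences of points in these balls gives
$$\{|g(\eta)|:|\eta|<|\xi|\}=\{\rho\in\Gamma:\rho<|g(\xi)|\}\cup\{0\}.$$
The left side depends only on $|\xi|$, and the right side determines $|g(\xi)|$. So $h(|\xi|)=|g(\xi)|$ is well defined and satisfies (1). ∎

**Proposition 3.2.** *Suppose $\Gamma$ is densely ordered and $B$ is open. If $h(r)\ne0$, then there is $r_0<r$ such that $g(\eta)/\eta$ is constant for $r_0<|\eta|\le r$. In particular, $h(r')/r'$ is constant on $(r_0,r]$.*

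*Proof.* Choose $\xi$ with $|\xi|=r$, and $a\in K^\times$ with $\mathrm{rv}(a)=g(\xi)/\xi$. The ball $B$ contains infinitely many disjoint closed balls of radius $r$. By saturation it contains one, $B'$, that is disjoint from $\operatorname{acl}(Pa)$.

Apply Proposition 3.1 to $f_a(x)=f(x)-ax$ on $B'$, obtaining a distortion function $h_a$. If $\mathrm{rv}(y-x)=\xi$, then $f(y)-f(x)$ and $a(y-x)$ have the same leading term. Therefore $r_0:=h_a(r)/|a|<r$. For $x,y\in B'$ with $|y-x|>r_0$, monotonicity gives
$$|f_a(y)-f_a(x)|\le h_a(r)<|a(y-x)|.$$
Hence $g(\eta)=\mathrm{rv}(a)\eta$ for $r_0<|\eta|\le r$. ∎

**Proposition 3.3.** *A 0-h-minimal theory whose models have definably complete value group has linear distortion.*

*Proof.* Shrinking the parameter set and passing to an elementary extension, we may work in the setting above. If $\Gamma$ is dense, saturation lets us enlarge $B$ to an open ball disjoint from $\operatorname{acl}(P)$. So in that case we assume $B$ is open.

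Suppose $h(r)\neq0$, and put $c=h(r)/r$. Since $h$ is nondecreasing, it suffices to show that
$$X=\{r'\in\Gamma:r'\le r,\ h(r')\ne cr'\}$$
is empty. Otherwise, let $r_1=\sup X$.

Suppose $\Gamma$ is discrete. Then $r_1\in X$, so $r_1<r$, and the successor $r_2$ of $r_1$ satisfies $h(r_2)=cr_2$. By (1) and monotonicity, $h(r_1)$ is the predecessor of $cr_2$. This predecessor is $cr_1$, a contradiction.

Suppose $\Gamma$ is dense. We claim that $h(r_1)=cr_1$. This is clear if $r_1=r$. Otherwise, (1) gives $r_2<r$ with $h(r_2)=cr_1$. We have $r_2\le r_1$, because $h(r')=cr'>cr_1$ on $(r_1,r]$. Consequently
$$cr_1\le h(r_1)\le cr'\qquad\text{for all }r'\in(r_1,r],$$
and the claim follows by density. Proposition 3.2 now shows that $X$ misses an interval $(r_0,r_1]$. This contradicts $r_1=\sup X$. ∎

## 4. Linear distortion implies $\omega$-h-minimality

Theorem A follows from the next theorem. Together with Proposition 3.3, it also gives Theorem B.

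**Theorem 4.1.** *A 0-h-minimal theory with linear distortion is $\omega$-h-minimal.*

Throughout this section $K$ is a model of such a theory. The first lemma is known for 1-h-minimal theories [CHR, Lemma 5.3.5].

**Lemma 4.2.** *If $x\in\operatorname{acl}(Pz)\setminus\operatorname{acl}(P)$, then $z\in\operatorname{acl}(Px)$.*

*Proof.* We may assume that $P$ is finite and $K$ is saturated. By Fact 2.1(c), $x=f(z)$ for some $(P\cup\mathrm{RV})$-definable $f$. Suppose $z\notin\operatorname{acl}(Px)$. The set $f^{-1}(x)$ is 1-prepared by a finite subset of $\operatorname{acl}(Px)$, so it contains a ball around $z$. By linear distortion, $f$ is constant on every ball around $z$ that is disjoint from $\operatorname{acl}(P)$.

By compactness, there is a finite $C\subseteq\operatorname{acl}(P)$ such that $f(z')=x$ whenever $\mathrm{rv}(z'-c)=\mathrm{rv}(z-c)$ for all $c\in C$. Thus $x$ is definable over $\operatorname{acl}(P)\cup\mathrm{RV}$. Fact 2.1(a) gives $x\in\operatorname{acl}(P)$, a contradiction. ∎

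The next lemma lets us replace any number of parameters by functions of one variable.

**Lemma 4.3.** *Let $B$ be a ball disjoint from $\operatorname{acl}(A)$, and let $x\in B$. There is a set $P$ with $A\subseteq P\subseteq K$ such that:*

* *$B$ is disjoint from $\operatorname{acl}(P)$;*
* *$K_0=\operatorname{acl}(Px)$ is an elementary substructure of $K$;*
* *$\mathrm{rv}(K_0)=\mathrm{rv}(K)$.*

*Proof.* By Zorn's lemma, choose $P\supseteq A$ maximal with $B\cap\operatorname{acl}(P)=\varnothing$.

Let $z\in K\setminus P$. By maximality there is $x_1\in B\cap\operatorname{acl}(Pz)$. By Lemma 4.2, $z$ is one of finitely many solutions, say $m$, of some formula $\varphi(u,x_1)$ over $P$. Consider the condition

> $\varphi(u,X)$ has exactly $m$ solutions $u$, and one of them has leading term $\mathrm{rv}(z)$.

This is a formula in $X$ over $P\cup\mathrm{RV}$. It holds of $x_1$, so it holds of $x$ by Fact 2.1(a). Hence $\mathrm{rv}(z)\in\mathrm{rv}(K_0)$, which proves the third assertion.

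For the second we use the Tarski–Vaught test. A nonempty $K_0$-definable set $Z\subseteq K$ is 1-prepared by a finite $C\subseteq K_0$. Take $u\in Z$, and take $c\in C$ closest to $u$. By the third assertion, the field $K_0$ contains $u'$ with $\mathrm{rv}(u'-c)=\mathrm{rv}(u-c)$. Then $\mathrm{rv}(u'-c')=\mathrm{rv}(u-c')$ for all $c'\in C$, so $u'\in Z$. ∎

*Proof of Theorem 4.1.* We must $\lambda$-prepare any $(A\cup\mathrm{RV}\cup\mathrm{RV}_\lambda)$-definable subset of $K$ by a finite $A$-definable set. We may assume that $A$ is finite and $K$ is saturated. The given set is a fibre of an $(A\cup\mathrm{RV})$-definable set $W\subseteq K\times\mathrm{RV}_\lambda^n$, since $\lambda$ is definable over $\mathrm{RV}$. By compactness, it suffices to prove that $W_x=W_{x'}$ whenever
$$\mathrm{rv}_\lambda(x-a)=\mathrm{rv}_\lambda(x'-a)\qquad\text{for all }a\in\operatorname{acl}(A).$$

Suppose this fails for $x,x'$, and put $r=|x-x'|/\lambda$. Then $r<|x-a|$ for all $a\in\operatorname{acl}(A)$. So the closed ball $B$ of radius $r$ around $x$ is disjoint from $\operatorname{acl}(A)$. Take $P$ and $K_0$ from Lemma 4.3.

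The following statement holds in $K$:

> There are $x''\in K$ and $y\in K^n$ such that $|x''-x|=\lambda r$ and exactly one of $(x,\mathrm{rv}_\lambda(y))$ and $(x'',\mathrm{rv}_\lambda(y))$ lies in $W$.

Its parameters lie in $A\cup\{x\}\cup\mathrm{RV}$, so they are all represented in $K_0$. We may therefore choose the witnesses in $K_0$. Note that $x''\in B$. By Fact 2.1(c), $y_i=f_i(x)$ for some $(P\cup\mathrm{RV})$-definable functions $f_1,\dots,f_n$.

Each $\mathrm{rv}\circ f_i$ is constant on $B$, by Fact 2.1(a). If $y_i=0$, then $f_i(x'')=0$. Otherwise, let $c_i$ be the distortion constant of $f_i$ on $B$. Comparing $x$ with a point at distance $r$ gives $c_ir<|y_i|$, and so
$$|f_i(x'')-y_i|=c_i\lambda r<\lambda|y_i|.$$
In both cases $\mathrm{rv}_\lambda(f_i(x''))=\mathrm{rv}_\lambda(y_i)$. Hence the $(P\cup\mathrm{RV})$-definable set
$$\{u\in K:(u,\mathrm{rv}_\lambda(f_1(u)),\dots,\mathrm{rv}_\lambda(f_n(u)))\in W\}$$
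contains exactly one of $x$ and $x''$. This contradicts Fact 2.1(a). ∎

## 5. A 0-h-minimal theory that is not 1-h-minimal

### 5.1 The structure

Consider the real closed Hahn fields
$$k_*=\mathbb R((t^{\mathbb Q})),\qquad K_*=k_*((s^{\mathbb Q})).$$
An element of an ordered field is *finite* if it lies between two integers. Let $v$ be the valuation on $K_*$ whose ring $\mathcal O_v$ consists of the finite elements. Its value group is $\mathbb Q\times\mathbb Q$, ordered lexicographically. The symbols $|\cdot|$, $\mathrm{rv}$, $\mathrm{RV}$ and the words "leading term" refer to $v$.

Let $w$ be the coarser $s$-adic valuation, with ring $\mathcal O_w$, maximal ideal $\mathfrak m_w$, and leading term map $\mathrm{rv}_w$. We write $\bar x$ for the $w$-residue of $x$, and $\bar A$ for the $w$-residue field of a subfield $A$.

For real $r$ and infinitesimal $\varepsilon$, put $\exp(r+\varepsilon)=e^r\sum_n\varepsilon^n/n!$. For finite $x\in K_*$, regard $\bar x\in k_*$ as an element of $K_*$, and define
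$$E(x)=\exp(\bar x)\,\exp\bigl(2(x-\bar x)\bigr).$$
This is a homomorphism from the additive group of finite elements to $K_*^{>0}$.

Let $\mathcal L_0$ be the language of ordered fields together with the following symbols:

* a predicate for $\mathcal O_w$;
* constants for all elements of $K_*$;
* the analytic functions on $\mathcal O_w^m\times\mathfrak m_w^n$ given by the separated power series in $\mathbb Q[[s]]\langle X_1,\dots,X_m\rangle[[Y_1,\dots,Y_n]]$, as in [CL, §4].

Let $\mathcal L$ consist of $\mathcal L_0$, a predicate for $\mathcal O_v$, and the restriction of $E$ to $[-1,1]$. All functions are extended by zero outside their domains. We prove Theorem C for $T=\mathrm{Th}_{\mathcal L}(K_*)$, with the valuation $v$.

**$T$ is not 1-h-minimal.** Put $f(x)=E(x)-x$, and let $C\subseteq K_*$ be finite. For some real $r$, the open ball of radius $|t|$ around $x=rt$ misses $C$. This ball contains $x+t^2$ and $x+s$. Now
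$$\frac{f(x+t^2)-f(x)}{t^2}=\exp(x)\frac{\exp(t^2)-1}{t^2}-1$$
is infinitesimal, whereas
$$\frac{f(x+s)-f(x)}{s}=\exp(x)\frac{\exp(2s)-1}{s}-1$$
is infinitesimally close to $1$. So the conclusion of Fact 2.2(a) fails.

It remains to prove that $T$ is 0-h-minimal.

### 5.2 Setting and quoted results

Work in a saturated model $K$ of $T$. *Small* means of cardinality at most $|\mathcal L|$. Write $\operatorname{dcl}_0$ for definable closure in $\mathcal L_0$. Every $\operatorname{dcl}_0$-closed set is a real closed field containing $K_*$.

Extend $E$ to all finite elements of $K$ by $E(x)=E(x/n)^n$. On $\mathfrak m_w$ it is given by an $\mathcal L_0$-term, and
$$E(\varepsilon)\in1+2\varepsilon+\varepsilon^2\mathcal O_w\qquad(\varepsilon\in\mathfrak m_w).\tag{2}$$

The ordered field $k=\bar K$ carries an induced valuation, again denoted $v$. It also carries the function $\exp(\bar x)=\overline{E(x)}$ on its finite elements. With $\exp$ restricted to $[-1,1]$, the field $k$ is an elementary extension of $k_*$, and hence of $(\mathbb R,+,\cdot,\exp|_{[-1,1]})$ by [DMM]. This structure is o-minimal and polynomially bounded.

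We write $F\preceq k$ if $F$ is an elementary substructure in this o-minimal language and contains $k_*$. We write $F\langle a\rangle$ for the definable closure of $F\cup\{a\}$ in the same language.

We use four known results.

**(I) Analytic structure.** The $\mathcal L_0$-theory of $K$ is $\omega$-h-minimal for $w$ [CHR, Theorem 6.2.1]. It eliminates field quantifiers relative to $\mathrm{RV}_w$ [CL, Theorem 6.3.7]; see also [R]. In particular, if $A=\operatorname{dcl}_0(A)$, then every $\mathcal L_0(A)$-definable subset of $\mathrm{RV}_w^n$ is $A$-definable in the pure valued field $(K,w)$.

**(II) $T$-convexity.** Let $M$ be a polynomially bounded o-minimal field, and let $\mathcal O$ be a proper $\mathrm{Th}(M)$-convex valuation ring. Then $(M,\mathcal O)$ is 1-h-minimal [CHR, §6.3]. If $A$ is an elementary substructure of $M$ not contained in $\mathcal O$, then $(A,\mathcal O\cap A)$ is an elementary substructure of $(M,\mathcal O)$ [DL, §3]. This applies to $(k,v)$ with restricted $\exp$, and to the pure real closed field $K$ with either $v$ or $w$.

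**(III) Ax's theorem** [Ax, Theorem 3]. Let $D$ be a derivation of a field of characteristic $0$, with field of constants $C$. Let $n\geq1$, and suppose $z_i\neq0$ and $Dz_i=z_iDy_i$ for $1\le i\le n$. If the $y_i$ are $\mathbb Q$-linearly independent modulo $C$, then $\operatorname{trdeg}(C(y,z)/C)\ge n+1$.

**(IV) Definable closure in $k$.** Every element of $F\langle a\rangle$ is a coordinate of a nonsingular zero in $k^N$, for some $N$, of a system of $N$ functions from
$$F(a)\bigl[X_i,\ (1+X_i^2)^{-1},\ \exp((1+X_i^2)^{-1}):1\le i\le N\bigr].$$
This is [JW, Theorem 4.2] for the function $\exp((1+X^2)^{-1})$. The model completeness it requires is due to Wilkie [W].

### 5.3 Lifting the residue field

The first lemma says that the nonsingularity in (IV) survives when $\exp'=\exp$ is formally replaced by $\exp'=2\exp$. The use of Ax's theorem follows the approach of Kirby [K].

Fix $F\preceq k$ and $a\in k\setminus F$. For a field $L$ with $F(a)\subseteq L\subseteq F\langle a\rangle$, define the torsion-free abelian group
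$$Y(L)=\{y\in L:y\text{ finite},\ \exp y\in L\}\big/\{y\in F:y\text{ finite}\}.$$
For $c=1,2$ there is a homomorphism to the module of Kähler differentials,
$$\omega_c:Y(L)\to\Omega_{L/F(a)},\qquad\omega_c(y)=\frac{d(\exp y)}{\exp y}-c\,dy.$$

**Lemma 5.1.** *Every finite subset of $F\langle a\rangle$ lies in a finitely generated extension $L\subseteq F\langle a\rangle$ of $F(a)$ with the following property. There is a maximal linearly independent family $y_1,\dots,y_n$ in $Y(L)$ such that $\omega_2(y_1),\dots,\omega_2(y_n)$ is a basis of $\Omega_{L/F(a)}$.*

*Proof.* By o-minimality, the rule $\partial(\varphi(a))=\varphi'(a)$, for $F$-definable functions $\varphi$, defines a derivation of $F\langle a\rangle$ with constant field $F$. It satisfies $\partial\exp y=(\exp y)\,\partial y$. So (III) gives
$$\operatorname{trdeg}(C/F(a))\ge\operatorname{rank}Y(C)\quad\text{for every field }F(a)\subseteq C\subseteq F\langle a\rangle.\tag{3}$$

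By concatenating systems from (IV), we place the given finite set among the coordinates of a single nonsingular zero $x$. A system has finitely many nonsingular zeros, by o-minimality, so all $x_i$ lie in $F\langle a\rangle$. Put $u_i=(1+x_i^2)^{-1}$ and $L=F(a)(x,\exp u)$.

Differentiating the equations and using nonsingularity shows that the forms $\omega_1(u_i)$ span $\Omega_{L/F(a)}$. Hence $\operatorname{trdeg}(L/F(a))\le\operatorname{rank}Y(L)$. By (3) these two numbers are equal, say to $n$. Choose independent $y_1,\dots,y_n\in Y(L)$.

Suppose the forms $\omega_2(y_i)$ do not span. Then some nonzero derivation $D$ of $L$ over $F(a)$ annihilates them. It therefore satisfies $D\exp y=2(\exp y)Dy$ for all $y\in Y(L)$. Let $C=\ker D$. If $y\in Y(L)$ has a representative in $C$, then its exponential is in $C$, so $y\in Y(C)$.

Put $j=\operatorname{rank}Y(C)$. Then $Y(L)$ contains $n-j$ elements that are $\mathbb Q$-linearly independent modulo $C$. Applying (III) to the corresponding pairs $(2y,\exp y)$ gives
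$$\operatorname{trdeg}(L/C)\ge n-j+1.$$
This also holds when $j=n$, because $D\ne0$. Adding (3) yields $\operatorname{trdeg}(L/F(a))\ge n+1$, a contradiction. ∎

A *lift* of a subfield $L\subseteq k$ is a ring homomorphism $\iota:L\to\mathcal O_w$ with $\overline{\iota(b)}=b$ for all $b\in L$. It is *compatible* if $\iota(\exp y)=E(\iota y)$ whenever $y\in L$ is finite and $\exp y\in L$. The inclusion $k_*\subseteq K_*$ is a compatible lift.

**Lemma 5.2.** *Let $\iota$ be a compatible lift of $F\preceq k$, and let $x\in\mathcal O_w$ have residue $a\notin F$. Then $\iota$ extends uniquely to a compatible lift of $F\langle a\rangle$ sending $a$ to $x$.*

*Proof.* Since $a$ is transcendental over $F$, we can extend $\iota$ to $F(a)$ by $a\mapsto x$. The fields $L$ of Lemma 5.1 form a directed family with union $F\langle a\rangle$. So it suffices to prove existence and uniqueness on each such $L$. Take $y_1,\dots,y_n$ as in that lemma, and put $z_i=\exp y_i$.

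Choose a transcendence basis $b_1,\dots,b_n$ of $L/F(a)$, and elements $\tilde b_j\in\mathcal O_w$ with residues $b_j$. By Hensel's lemma, for each $\varepsilon\in\mathfrak m_w^n$ there is a unique lift $\iota_\varepsilon$ of $L$ that extends $\iota$ and sends $b_j$ to $\tilde b_j+\varepsilon_j$. Every lift of $L$ extending $\iota$ has this form.

For fixed $b\in L$, the map $\varepsilon\mapsto\iota_\varepsilon(b)$ is definable with parameters. Indeed, $\iota_\varepsilon(b)$ is the unique root with residue $b$ of the lifted minimal polynomial of $b$ over $F(a,b_1,\dots,b_n)$. We thus get a definable map
$$\Phi:\mathfrak m_w^n\to\mathfrak m_w^n,\qquad\Phi_i(\varepsilon)=\frac{\iota_\varepsilon(z_i)}{E(\iota_\varepsilon(y_i))}-1.$$
The map $y\mapsto\iota_\varepsilon(\exp y)/E(\iota_\varepsilon y)$ is a homomorphism from $Y(L)$ to the torsion-free group $1+\mathfrak m_w$. Hence $\iota_\varepsilon$ is compatible exactly when $\Phi(\varepsilon)=0$. We show that $\Phi$ has a unique zero.

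Given $\varepsilon\ne\varepsilon'$, write $\varepsilon'-\varepsilon=\pi\theta$ with $\pi\in\mathfrak m_w$, $\theta\in\mathcal O_w^n$ and $\bar\theta\ne0$. The two lifts agree modulo $\pi\mathcal O_w$ on $F(a,b_1,\dots,b_n)$. A simple root in $k$ has at most one lift to a root in the local ring $\mathcal O_w/\pi\mathcal O_w$, so they agree modulo $\pi\mathcal O_w$ on all of $L$. Therefore
$$D(b)=\overline{(\iota_{\varepsilon'}(b)-\iota_\varepsilon(b))/\pi}$$
defines a derivation $L\to k$ over $F(a)$, with $Db_j=\bar\theta_j$. Since $E$ is a homomorphism, (2) gives
$$\overline{(\Phi_i(\varepsilon')-\Phi_i(\varepsilon))/\pi}=\frac{Dz_i}{z_i}-2Dy_i=(J\bar\theta)_i,$$
where $J$ is the matrix expressing the $\omega_2(y_i)$ in the basis $(db_j)$.

By Lemma 5.1, $J$ is invertible. Lift it to $\tilde J\in\mathrm{GL}_n(\mathcal O_w)$. Then $\Psi(\varepsilon)=\varepsilon-\tilde J^{-1}\Phi(\varepsilon)$ is a definable self-map of $\mathfrak m_w^n$ satisfying, in the maximum norm,
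$$|\Psi(\varepsilon')-\Psi(\varepsilon)|_w<|\varepsilon'-\varepsilon|_w\qquad(\varepsilon\ne\varepsilon').$$
In the Hahn field $K_*$ the space $\mathfrak m_w^n$ is spherically complete, so every such map has a unique fixed point [PC]. For each definable family of maps this is a first-order statement, so it holds for $\Psi$ in $K$. The fixed points of $\Psi$ are the zeros of $\Phi$. ∎

Call a small $\operatorname{dcl}_0$-closed field $A\subseteq K$ **good** if $\bar A\preceq k$ and there is a compatible lift $\iota:\bar A\to A$. A good field is closed under $E$, because for finite $y\in A$ we have
$$E(y)=\iota(\exp\bar y)\cdot E(y-\iota\bar y),\tag{4}$$
and the last factor is given by an $\mathcal L_0$-term.

**Lemma 5.3.** *Every small $\mathcal L$-definably closed set $A\subseteq K$ is good.*

*Proof.* By Zorn's lemma, extend the inclusion of $k_*$ to a maximal compatible lift $\iota:F\to A$ with $F\preceq k$. Suppose that $x\in A\cap\mathcal O_w$ and $\bar x\notin F$. Let $\iota_1$ be the extension to $F\langle\bar x\rangle$ given by Lemma 5.2.

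An automorphism $\alpha$ of $K$ over $A$ induces the identity on $F\langle\bar x\rangle$. So $\alpha\circ\iota_1$ is also a compatible lift that extends $\iota$ and sends $\bar x$ to $x$. By uniqueness, $\alpha\circ\iota_1=\iota_1$. Thus $\iota_1$ takes values in $\operatorname{dcl}(A)=A$, contradicting maximality. Hence $F=\bar A$. ∎

### 5.4 Extending isomorphisms

An isomorphism $\sigma:A\to A'$ between subfields of $K$, or between subfields of $k$, *fixes leading terms* if $\mathrm{rv}(\sigma z)=\mathrm{rv}(z)$ for all $z\in A$. Such a map preserves the order and $v$. In $K$ it also preserves $w$. We will use two further observations.

* If $\mathrm{rv}_w(z)=\mathrm{rv}_w(z')$, then $\mathrm{rv}(z)=\mathrm{rv}(z')$.
* Two $w$-units have the same leading term exactly when their residues in $k$ do.

Given such a $\sigma$ and an element $x\notin A$, say that $x'$ **matches** $x$ if
$$\mathrm{rv}(x'-\sigma c)=\mathrm{rv}(x-c)\qquad\text{for all }c\in A.$$
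If $A$ is small, a matching element exists by saturation. Indeed, given finitely many elements of $A$, choose $c_0$ among them closest to $x$, and put $x'=x-c_0+\sigma c_0$. For each other $c$ among them,
$$|(x'-\sigma c)-(x-c)|=|\sigma(c_0-c)-(c_0-c)|<|c_0-c|\le|x-c|.$$

**Lemma 5.4.** *Let $M$ be either the pure real closed field $K$, or the field $k$ with restricted $\exp$. Let $\sigma:A\to A'$ be an isomorphism between elementary substructures of $M$ on which $v$ is nontrivial. Suppose that $\sigma$ fixes leading terms and $x'$ matches $x$. Then $\sigma$ extends to an isomorphism between the definable closures of $Ax$ and $A'x'$ in $M$ that sends $x$ to $x'$ and fixes leading terms.*

*Proof.* Leading terms determine signs, so $x$ and $x'$ realize corresponding cuts. By o-minimality, $\sigma$ extends by $f(x)\mapsto f^\sigma(x')$, where $f$ ranges over the $A$-definable functions.

By (II), $A$ and $A'$ are elementary substructures of $(M,v)$, so $\sigma$ is elementary for $(M,v)$. Fix $f$. By Fact 2.1(b), there are $c_1,\dots,c_n\in A$ and an $A$-definable function $G:\mathrm{RV}^n\to\mathrm{RV}$ with
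$$\mathrm{rv}(f(X))=G(\mathrm{rv}(X-c_1),\dots,\mathrm{rv}(X-c_n))\qquad\text{for all }X.$$
By Fact 2.2(b), $G$ is definable with parameters from $\mathrm{RV}$. Since $A$ is an elementary substructure, these parameters can be chosen in $\mathrm{rv}(A)$, where $\sigma$ acts as the identity. So the same identity holds for $f^\sigma$ and the $\sigma c_i$, with the same $G$. Evaluating at $x'$ gives $\mathrm{rv}(f^\sigma(x'))=\mathrm{rv}(f(x))$. ∎

Call $\sigma:A\to A'$ **admissible** if it is an $\mathcal L_0$-elementary bijection between small $\operatorname{dcl}_0$-closed subfields of $K$ and fixes leading terms.

**Lemma 5.5.** *If $\sigma:A\to A'$ is admissible and $x'$ matches $x$, then $\sigma$ extends to an admissible map $\operatorname{dcl}_0(Ax)\to\operatorname{dcl}_0(A'x')$ sending $x$ to $x'$. The $w$-residue field of $\operatorname{dcl}_0(Ax)$ is the real closure of $\overline{A(x)}$.*

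*Proof.* Let $R$ and $R'$ be the real closures of $A(x)$ and $A'(x')$ in $K$. Lemma 5.4 extends $\sigma$ to an isomorphism $\sigma_1:R\to R'$ that sends $x$ to $x'$ and fixes leading terms. It preserves $w$. By (II), $R$ and $R'$ are elementary substructures of the pure valued field $(K,w)$, so $\sigma_1$ is elementary for $(K,w)$.

By (I), every $\mathcal L_0(A)$-definable subset of $K$ has the form
$$\{u:(\mathrm{rv}_w(u-c_i))_{i\le n}\in Z\},$$
where $c_i\in A$ and $Z$ is $A$-definable in the pure valued field. So every one-variable $\mathcal L_0(A)$-formula is equivalent to a pure valued field formula over $A$. The map $\sigma$ transports these equivalences to $A'$. Hence $\sigma\cup\{x\mapsto x'\}$ is $\mathcal L_0$-elementary. Let $\sigma_2$ be its extension to $\operatorname{dcl}_0(Ax)$. It extends $\sigma_1$.

Let $z=f(x)$, where $f$ is $\mathcal L_0(A)$-definable. By (I) and Fact 2.1(b), the function $\mathrm{rv}_w\circ f$ is likewise $A$-definable in the pure valued field. Since $R$ is an elementary substructure, $\mathrm{rv}_w(z)=\mathrm{rv}_w(z_0)$ for some $z_0\in R$. So the residue field of $\operatorname{dcl}_0(Ax)$ is $\bar R$, which is the real closure of $\overline{A(x)}$. Also $\mathrm{rv}_w(\sigma_2z)=\mathrm{rv}_w(\sigma_1z_0)$, and therefore
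$$\mathrm{rv}(\sigma_2z)=\mathrm{rv}(\sigma_1z_0)=\mathrm{rv}(z_0)=\mathrm{rv}(z).\qquad∎$$

Let $\mathcal I$ be the set of admissible maps between good fields that commute with $E$.

**Proposition 5.6.** *If $\sigma:A\to A'$ lies in $\mathcal I$ and $x'$ matches $x$, then $\sigma$ extends to a member of $\mathcal I$ sending $x$ to $x'$.*

*Proof.* Put $F=\bar A$ and $F'=\overline{A'}$. The induced isomorphism $\tau:F\to F'$ commutes with $\exp$ and fixes leading terms. Choose a compatible lift $\iota:F\to A$. Then $\iota'=\sigma\iota\tau^{-1}$ is a compatible lift of $F'$.

*Case 1: $\overline{A(x)}=F$.* The extension given by Lemma 5.5 does not enlarge the residue fields. So its domain and range are good, and it commutes with $E$ by (4).

*Case 2: $\overline{A(x)}\ne F$.* We first find $b,c\in A$ such that $(x-c)/b$ lies in $\mathcal O_w$ and has residue outside $F$.

If some $|x-c|_w$ were outside the divisible group $|A^\times|_w$, the nonzero terms of a polynomial in $x-c$ would have distinct values. The residue field would then not grow. So all $|x-c|_w$ lie in $|A^\times|_w$. If the required $b,c$ did not exist, all $\mathrm{rv}_w(x-c)$ would therefore lie in $\mathrm{rv}_w(A)$. Monic polynomials over $A$ are products of factors $X-c$ and $(X-c)^2+d^2$. Moreover, $\mathrm{rv}_w$ of a sum of two positive elements depends only on $\mathrm{rv}_w$ of the summands. We would get $\mathrm{rv}_w(A(x))=\mathrm{rv}_w(A)$, contrary to the case assumption.

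Replace $x$ and $x'$ by $(x-c)/b$ and $(x'-\sigma c)/\sigma b$, which still match. Now $x,x'\in\mathcal O_w$, the residue $a=\bar x$ is not in $F$, and $a'=\overline{x'}$ matches $a$ with respect to $\tau$.

By Lemma 5.4, $\tau$ extends to an isomorphism $\tau:F\langle a\rangle\to F'\langle a'\rangle$ that sends $a$ to $a'$, commutes with $\exp$, and fixes leading terms. By Lemma 5.2, $\iota$ and $\iota'$ extend to compatible lifts of these two fields with $\iota(a)=x$ and $\iota'(a')=x'$.

Choose a well-ordered transcendence basis $(b_i)_{i<\beta}$ of $F\langle a\rangle$ over $F$, with $b_0=a$. Let $F_i$ be the real closure of $F(b_j:j<i)$ in $k$. We construct an increasing chain of admissible maps $\sigma_i:A_i\to A_i'$, for $i\le\beta$, such that
$$\overline{A_i}=F_i,\qquad\iota(F_i)\subseteq A_i,\qquad\sigma_i\iota=\iota'\tau\ \text{ on }F_i.\tag{5}$$
Start with $\sigma_0=\sigma$, and take unions at limit stages.

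Suppose $\sigma_i$ is given. By (5) it induces $\tau$ on $F_i$. We claim that $\iota'(\tau b_i)$ matches $\iota(b_i)$ with respect to $\sigma_i$. For $c\in A_i$, compare
$$\iota(b_i)-c\qquad\text{and}\qquad\iota'(\tau b_i)-\sigma_ic.$$
If $c\notin\mathcal O_w$, both have leading term $\mathrm{rv}(-c)$. If $c\in\mathcal O_w$, they are $w$-units with residues $b_i-\bar c$ and $\tau(b_i-\bar c)$, and these residues have the same leading term. This proves the claim.

Lemma 5.5 now gives $\sigma_{i+1}$, with domain $A_{i+1}=\operatorname{dcl}_0(A_i,\iota(b_i))$. Since $b_i$ is transcendental over $F_i$, the field $A_i(\iota(b_i))$ has residue field $F_i(b_i)$. Thus $\overline{A_{i+1}}=F_{i+1}$. Since $A_{i+1}$ is real closed, it contains $\iota(F_{i+1})$. Finally, $\sigma_{i+1}\iota$ and $\iota'\tau$ are order-preserving field embeddings that agree on $F_i(b_i)$. They therefore agree on its real closure. So (5) holds at $i+1$.

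At the last stage $F_\beta=F\langle a\rangle$. By (5), the fields $A_\beta$ and $A_\beta'$ are good, with compatible lifts $\iota$ and $\iota'$, and $\sigma_\beta(x)=x'$. Since $\tau$ commutes with $\exp$, equations (4) and (5) show that $\sigma_\beta$ commutes with $E$. ∎

### 5.5 End of the proof of Theorem C

The members of $\mathcal I$ are isomorphisms between $\mathcal L$-substructures of $K$, and $\mathcal I$ is closed under inverses. Matching elements always exist, so Proposition 5.6 shows that $\mathcal I$ is a back-and-forth system. Its members are therefore $\mathcal L$-elementary.

Each member can be extended within $\mathcal I$ until its domain contains representatives of any given finite subset of $\mathrm{RV}$, and the extension fixes that subset. Hence members of $\mathcal I$ preserve all formulas with parameters from $\mathrm{RV}$.

Let $P\subseteq K$ be finite, and put $A=\operatorname{dcl}(P)$. By Lemma 5.3, $\mathrm{id}_A\in\mathcal I$. Suppose that $\mathrm{rv}(x-c)=\mathrm{rv}(x'-c)$ for all $c\in A$. Then either $x=x'\in A$, or Proposition 5.6 extends $\mathrm{id}_A$ to a member of $\mathcal I$ sending $x$ to $x'$. In both cases $x$ and $x'$ have the same type over $P\cup\mathrm{RV}$.

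By compactness, every $(P\cup\mathrm{RV})$-definable subset of $K$ is 1-prepared by a finite subset of $\operatorname{dcl}(P)$, and such a subset is $P$-definable. Since $T$ is complete and $K$ is saturated, the same holds in every model of $T$. So $T$ is 0-h-minimal. By §5.1 it is not 1-h-minimal. ∎

## References

* **[Ax]** J. Ax, *On Schanuel's conjectures*, Ann. of Math. 93 (1971).
* **[CHR]** R. Cluckers, I. Halupczok, S. Rideau-Kikuchi, *Hensel minimality I*, Forum Math. Pi 10 (2022), e11.
* **[CHRV]** R. Cluckers, I. Halupczok, S. Rideau-Kikuchi, F. Vermeulen, *Hensel minimality II: Mixed characteristic and a diophantine application*, Forum Math. Sigma 11 (2023), e89.
* **[CKD]** P. Cubides Kovacsics, F. Delon, *Definable functions in tame expansions of algebraically closed valued fields*, Israel J. Math. 236 (2020).
* **[CL]** R. Cluckers, L. Lipshitz, *Fields with analytic structure*, J. Eur. Math. Soc. 13 (2011).
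* **[DL]** L. van den Dries, A. Lewenberg, *$T$-convexity and tame extensions*, J. Symbolic Logic 60 (1995).
* **[DMM]** L. van den Dries, A. Macintyre, D. Marker, *The elementary theory of restricted analytic fields with exponentiation*, Ann. of Math. 140 (1994).
* **[GHM]** J. Gismatullin, I. Halupczok, D. Macpherson, *On simple groups definable in some valued fields*, arXiv:2601.08423.
* **[J1]** W. Johnson, *$C$-minimal fields have the exchange property*, arXiv preprint, March 2024.
* **[J2]** W. Johnson, *Weakly o-minimal fields have the exchange property but not generic differentiability*, arXiv:2606.08527.
* **[JW]** G. O. Jones, A. J. Wilkie, *Locally polynomially bounded structures*, Bull. London Math. Soc. 40 (2008).
* **[K]** J. Kirby, *Exponential algebraicity in exponential fields*, Bull. London Math. Soc. 42 (2010).
* **[PC]** S. Prieß-Crampe, *Der Banachsche Fixpunktsatz für ultrametrische Räume*, Results Math. 18 (1990).
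* **[R]** S. Rideau, *Some properties of analytic difference valued fields*, J. Inst. Math. Jussieu 16 (2017).
* **[V]** F. Vermeulen, *Hensel minimality: Geometric criteria for $\ell$-h-minimality*, arXiv:2204.04158.
* **[W]** A. J. Wilkie, *Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function*, J. Amer. Math. Soc. 9 (1996).
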